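\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Regularity and blow-up at bounded temperature for the Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an upper bound on the temperature, with no assumption on the density or the velocity, prevents singularities in the three-dimensional Navier-Stokes-Fourier system. It does for periodic flows of a class of gases with constant viscosities that contains the ideal Fermi gas. For this gas we also bound the density by a power of the maximal temperature. It does not for the classical ideal gas with suitable smooth temperature dependent transport coefficients: we construct a self-similar solution whose density blows up while the velocity, the temperature and its reciprocal stay bounded.
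\end{abstract}

{\bf Key words:} Navier-Stokes-Fourier system, conditional regularity, degenerate gas, self-similar blow-up

\tableofcontents

\section{Introduction}

The density $\vr$, the absolute temperature $\vt$ and the velocity $\vu$ of a viscous, heat conducting gas evolve according to the \emph{Navier-Stokes-Fourier system}:

\medskip
\centerline{\textsc{Equation of continuity:}}
\begin{equation}\label{i1}
\partial_t \vr + \Div(\vr\vu) = 0;
\end{equation}
\centerline{\textsc{Momentum equation:}}
\begin{equation}\label{i2}
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \nabla p(\vr,\vt) = \Div\SSS;
\end{equation}
\centerline{\textsc{Internal energy balance:}}
\begin{equation}\label{i3}
\partial_t(\vr e) + \Div(\vr e\vu) - \Div(\kappa(\vt)\nabla\vt) = \SSS:\nabla\vu - p\Div\vu;
\end{equation}
\centerline{\textsc{Newton's rheological law:}}
\begin{equation}\label{i4}
\SSS = \mu\Big(\nabla\vu + \nabla^t\vu - \frac23\Div\vu\,\mathbb{I}\Big) + \eta\Div\vu\,\mathbb{I}.
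\end{equation}
The pressure $p$ and the internal energy $e$ are smooth functions of $(\vr,\vt)\in(0,\infty)^2$ that obey

\medskip
\centerline{\textsc{Gibbs' relation and thermodynamic stability:}}
\begin{equation}\label{i5}
\vr^2 e_\vr = p - \vt p_\vt, \qquad p_\vr>0, \qquad e_\vt>0.
\end{equation}
Except in Section \ref{ex}, the fluid occupies the torus $\Omega=\mathbb{R}^3/\mathbb{Z}^3$.

\subsection{Strong solutions and their singularities}

Regular positive data generate a strong solution for a short time, see Valli \cite{Va} and Matsumura and Nishida \cite{MN}. Global weak solutions exist under structural restrictions, see Feireisl \cite{Fe} and Feireisl and Novotn\'y \cite{FN}. Strong solutions can break down. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding barotropic flows, and Gu and Huang \cite{GH} recently extended the construction to the full system with constant coefficients. In their solutions, dissipation is negligible at the singularity, and the density and the temperature both diverge. Backward self-similar solutions of the dissipative system were studied by Germain, Iwabuchi and L\'eger \cite{GIL}, who excluded them under smallness or integrability conditions.

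\subsection{Regularity criteria}

Nash \cite{Na} proposed to show that flows stay smooth unless a gross singularity, such as an infinite temperature or density, appears. Feireisl, Novotn\'y and Sun \cite{FNS} proved that the weak solutions of \cite{FN} with regular data are classical as long as $\nabla\vu$ is bounded, see also Fan, Jiang and Ou \cite{FJO}. For the ideal gas with constant coefficients, Sun, Wang and Zhang \cite{SWZ} and Wen and Zhu \cite{WZ} obtained criteria in terms of $\vr$ and $\vt$ under restrictions on the viscosities. Feireisl, Wen and Zhu \cite{FWZ} removed these restrictions and so confirmed Nash's conjecture. Huang and Li \cite{HL} combined a density bound with a Serrin condition on $\vu$. Bounds on all of $\vr$, $\vt$, $\vu$ suffice for inhomogeneous boundary data and for general equations of state, see Basari\'c, Feireisl and Mizerov\'a \cite{BFM} and Abbatiello, Basari\'c and Chaudhuri \cite{ABC}.

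Each of these criteria assumes that the density is bounded, either directly or through a condition on $\nabla\vu$. We examine whether this assumption is needed:

\begin{quote}
\emph{Can a singularity form while the temperature stays bounded?}
\end{quote}

The answer depends on the constitutive laws. We proceed as follows.

\begin{itemize}
\item In Section \ref{m} we introduce a class of \emph{degenerate} gases and state the two main results.

\item In Section \ref{f} we show that a bounded temperature limits the viscous heating locally. It also limits short bursts of the velocity in regions close to vacuum.

\item In Section \ref{e} we bound higher norms of the solution by a \emph{power} of the maximal density $R$. Consequently only $O(\log R)$ dyadic length scales matter.

\item In Section \ref{d} we follow the particle that reaches the density $R$ and examine these scales one at a time. None of them can supply a compressive stress comparable to the particle's own pressure. This bounds $R$, and full regularity follows in Section \ref{cr}.

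\item In Section \ref{ex} we construct a flow of an ideal gas that blows up with bounded velocity and temperature.
\end{itemize}

Several tools are classical. The effective viscous flux and the estimates for material derivatives go back to Hoff \cite{Ho} and Lions \cite{Li}. Integrating the flux along trajectories to bound the density is familiar from Desjardins \cite{De}. The renormalized thermal equation comes from \cite{Fe}, and the energy balance is used to control $|\vu||\nabla\vu|$ in \cite{FWZ}. The use of the Krylov-Safonov theory in Section \ref{cr} was suggested in \cite{FNS}.

\section{Preliminaries, main results}\label{m}

In Sections \ref{m}--\ref{cr}, apart from Theorem \ref{T2}, the viscosities $\mu>0$, $\eta\ge0$ are constants and $\kappa\in C^\infty(0,\infty)$. We suppose that
\begin{equation}\label{m1}
p = p_\infty\vr^\gamma + \pi(\vr,\vt), \qquad \vr e = \frac{p_\infty}{\gamma-1}\vr^\gamma + Q(\vr,\vt), \qquad p_\infty>0,\quad \pi,Q\ge0.
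\end{equation}
The size of the thermal parts $\pi$, $Q$ is measured by
\begin{equation}\label{m2}
b(\vr) = \vr(1+\vr)^{\sigma-1}, \qquad \text{where}\quad \gamma>\frac32,\quad 0<\sigma\le1,\quad \sigma<\frac{\gamma}{3}.
\end{equation}
Specifically, for every $M\ge1$ there is $c_M\ge1+M$ such that, for $\vr>0$ and $0<\vt\le M$,
\begin{equation}\label{m3}
\begin{gathered}
\pi + Q + \vr|\pi_\vr| + \vr|Q_\vr| \le c_M b(\vr),\\
|\pi_\vt|\le c_M Q_\vt, \qquad Q_\vt\le c_M(1+\vr), \qquad c_M^{-1}\le\kappa(\vt)\le c_M.
\end{gathered}
\end{equation}

The main example is the monatomic gas of \cite{FN,FNS} without radiation:
\begin{equation}\label{m4}
p = \frac23\vr e = \vt^{5/2}P(Z), \qquad Z=\frac{\vr}{\vt^{3/2}}, \qquad P'>0, \qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}} = p_\infty>0,
\end{equation}
with
\begin{equation}\label{m5}
0 < D(Z) := \frac53P(Z) - P'(Z)Z \le c\min\{Z,Z^\sigma\} \quad\text{for some } 0<\sigma<\frac59.
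\end{equation}
Here $\gamma=5/3$, and the thermodynamic bounds in (\ref{m3}) follow from
\[
\pi = \frac23Q = \vt^{5/2}Z^{5/3}\int_Z^\infty D(z)z^{-8/3}\,{\rm d}z, \qquad Q_\vt = \frac94\vt^{3/2}D(Z).
\]
Condition (\ref{m5}) is a quantitative form of the third law of thermodynamics. The \emph{ideal Fermi gas} satisfies it with $\sigma=1/3$, by Sommerfeld's expansion. Another example is $\pi=\vr\vt$, $Q=c_v\vr\vt$ with $\gamma>3$.

\subsection{Strong solutions}

We use the standard local theory, see \cite{MN,Va}.

\begin{Proposition}\label{P1}
Let the initial data $\vr_0,\vt_0,\vu_0$ belong to $W^{3,2}(\Omega)$, with $\vr_0,\vt_0>0$. Then (\ref{i1}--\ref{i4}) has a unique solution on a maximal interval $[0,T_{\max})$ such that $\vr,\vt>0$ and, for all $\tau<T_{\max}$,
\[
\vr,\vt,\vu\in C([0,\tau];W^{3,2}), \qquad \vt,\vu\in L^2(0,\tau;W^{4,2})\cap W^{1,2}(0,\tau;W^{2,2}).
\]
The time $T_{\max}$ is bounded below in terms of the $W^{3,2}$ norms of the data, $\min\vr_0$ and $\min\vt_0$.
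\end{Proposition}

\subsection{Main results}

\begin{Theorem}\label{T1}
Assume (\ref{i5}) and (\ref{m1}--\ref{m3}), with constant $\mu>0$, $\eta\ge0$. Let $\{\vr,\vt,\vu\}$ be the solution of Proposition \ref{P1}, let $T\le T_{\max}$ be finite, and suppose that
\begin{equation}\label{m6}
\vt\le M \quad\text{in } [0,T)\times\Omega.
\end{equation}
Then $T<T_{\max}$, and
\begin{equation}\label{m7}
\vr\le C c_M^N \quad\text{in } [0,T]\times\Omega.
\end{equation}
Here $N$ depends only on $\gamma,\sigma$, and $C$ depends only on the data, the constitutive laws and an upper bound for $T$.
\end{Theorem}

Thus $T_{\max}<\infty$ forces the temperature to be unbounded. Neither vacuum nor vanishing temperature has to be excluded in advance.

{\bf Remark:} For the gas (\ref{m4}), (\ref{m5}), with $\kappa$ bounded below and of polynomial growth, $c_M$ grows like a power of $M$. Then (\ref{m7}) is an \emph{unconditional} estimate: on bounded time intervals, for some $N'$ and all $\tau<T_{\max}$,
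\[
\max_{[0,\tau]\times\Omega}\vr \le C\Big(1+\max_{[0,\tau]\times\Omega}\vt\Big)^{N'}.
\]

The second result shows that no such theorem holds for general constitutive laws, even if the velocity is bounded too.

\begin{Theorem}\label{T2}
Let $p=\vr\vt$ and $e=c_v\vt$, with $c_v>0$ arbitrary. There are a constant $\mu>0$ and smooth functions $\eta(\vt)$, $\kappa(\vt)$, bounded above and below by positive constants, with the following properties.
\begin{enumerate}
\item[(i)] For any $T>0$, system (\ref{i1}--\ref{i4}) has a smooth self-similar solution in $[0,T)\times\mathbb{R}^3$ such that
\[
|\vu|\le C, \qquad \frac1C\le\vt\le C, \qquad \frac{1}{C(T-t+|x|)}\le\vr\le\frac{C}{T-t+|x|}.
\]
It extends smoothly to $t=T$ for $x\ne0$.
\item[(ii)] For small $T$, this solution agrees near $x=0$ with a smooth solution in $[0,T)\times\Omega$ of the same system driven by a force and a heat source in $C^\infty([0,T]\times\Omega)$. For the latter solution, $\vu$, $\vt$, $1/\vt$ and $1/\vr$ are bounded.
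\end{enumerate}
\end{Theorem}

\section{First a priori bounds}\label{f}

In Sections \ref{f}--\ref{d} we assume (\ref{m6}) and fix $\tau<T$. We write $X\lesssim Y$ if $X\le Cc_M^NY$, with $C$, $N$ as in Theorem \ref{T1}. In particular the constants are independent of $\tau$. We set
\[
d=\Div\vu, \qquad \DD=\tfrac12(\nabla\vu+\nabla^t\vu)-\tfrac13d\,\mathbb{I}, \qquad \dot f=\partial_tf+\vu\cdot\nabla f, \qquad b=b(\vr).
\]
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. Note that $\SSS:\nabla\vu\ge2\mu|\DD|^2$. By (\ref{i5}), equation (\ref{i3}) takes the form
\begin{equation}\label{f1}
Q_\vt\dot\vt - \Div(\kappa\nabla\vt) = \SSS:\nabla\vu - \vt\pi_\vt d, \qquad |\vt\pi_\vt| = |\pi+Q-\vr Q_\vr|\lesssim b.
\end{equation}

Conservation of the total energy gives
\begin{equation}\label{f2}
\sup_t\Big(\|\sqrt\vr\,\vu\|_2 + \|\vr\|_\gamma + \|b\|_a\Big)\lesssim1, \qquad a:=\frac\gamma\sigma>3.
\end{equation}
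We shall often use the exponent
\[
\lambda = 2-\frac3a\in(1,2).
\]
The total mass $m$ is conserved, so by (\ref{f2}) the measure of $\{\vr(t,\cdot)\ge m/2\}$ is bounded below. The Poincar\'e and Sobolev inequalities therefore give
\begin{equation}\label{f3}
\|v\|_1\lesssim\|\nabla v\|_1+\int_\Omega\vr|v|, \qquad \|v\|_6\lesssim\|\nabla v\|_2+\|\sqrt\vr\,v\|_2.
\end{equation}

\subsection{Local bound on the viscous heating}

\begin{Lemma}\label{L1}
Let $I\subset[0,\tau]$ be a compact interval. Let $\varphi\in C\cap W^{1,2}(I\times\Omega)$ satisfy $\varphi\ge0$ and $|\nabla\varphi|\le g\sqrt\varphi$. Then
\begin{equation}\label{f4}
\int_I\!\int_\Omega\varphi|\DD|^2 \lesssim \int_I\!\int_\Omega g^2 + \sup_I\int_\Omega b\varphi + \int_I\!\int_\Omega b\big(|\dot\varphi|+\varphi|d|\big).
\end{equation}
\end{Lemma}

\begin{proof}
Put $\zeta(\vt)=1/(1+\vt)$ and $G=\zeta Q-\int_0^\vt\zeta'(z)Q(\vr,z)\,{\rm d}z$. Then $G_\vt=\zeta Q_\vt$ and $|G|+\vr|G_\vr|\lesssim b$. Multiplying (\ref{f1}) by $\zeta$ we get
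\[
\partial_tG+\Div(G\vu)-\Div(\zeta\kappa\nabla\vt) = \zeta\,\SSS:\nabla\vu+\zeta^2\kappa|\nabla\vt|^2+(G-\vr G_\vr-\zeta\vt\pi_\vt)d.
\]
We test with $\varphi$ and use $|\zeta\kappa\nabla\vt\cdot\nabla\varphi|\le\zeta^2\kappa|\nabla\vt|^2\varphi+\kappa g^2$ and $\zeta\ge1/(1+M)$.
\end{proof}

Since $\|\nabla\vu\|_2^2\le2\|\DD\|_2^2$, the choice $\varphi=1$ yields
\begin{equation}\label{f5}
\int_0^\tau\big(\|\nabla\vu\|_2^2+\|\vu\|_6^2\big)\dt\lesssim1.
\end{equation}

\subsection{A weighted Korn inequality}

\begin{Lemma}\label{L2}
Let $\av{\cdot}$ denote either the mean over a time interval or the value at a fixed time, and let $\varphi=\av{|\vu|^2}$. Then, with an absolute constant $c$,
\[
\int_\Omega\varphi\av{|\nabla\vu|^2}\le c\int_\Omega\varphi\av{|\DD|^2}.
\]
\end{Lemma}

\begin{proof}
Write $\nabla\vu=(\partial_ju_i)=\DD+\frac13d\,\mathbb{I}+\mathbb{W}$ with $\mathbb{W}$ antisymmetric. Then
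\[
|\DD|^2-|\mathbb{W}|^2-\tfrac23d^2=\Div(\vu\cdot\nabla\vu-d\vu).
\]
Put $\mathbf{v}=\av{\DD\vu}$, $\mathbf{w}=\av{\mathbb{W}\vu}$ and $\mathbf{z}=\av{d\vu}$, so that $\nabla\varphi=2(\mathbf{v}-\mathbf{w}+\frac13\mathbf{z})$. Integration by parts gives
\[
\int_\Omega\varphi\av{|\mathbb{W}|^2+\tfrac23d^2} = \int_\Omega\varphi\av{|\DD|^2}+2\int_\Omega(\mathbf{v}-\mathbf{w}+\tfrac13\mathbf{z})\cdot(\mathbf{v}+\mathbf{w}-\tfrac23\mathbf{z}).
\]
The last scalar product equals
\[
|\mathbf{v}|^2-\tfrac13\mathbf{v}\cdot\mathbf{z}-|\mathbf{w}-\tfrac12\mathbf{z}|^2+\tfrac1{36}|\mathbf{z}|^2\le\tfrac32|\mathbf{v}|^2+\tfrac1{12}|\mathbf{z}|^2.
\]
Since $|\mathbf{v}|^2\le\varphi\av{|\DD|^2}$ and $|\mathbf{z}|^2\le\varphi\av{d^2}$, the term containing $\mathbf{z}$ is absorbed on the left.
\end{proof}

\subsection{The velocity on short time intervals}

For an interval of length $h$, estimate (\ref{f5}) bounds the time mean of $|\vu|^2$ only by $h^{-1}$. We improve this to $h^{-1/2}$. The physical reason is that a rarefied gas has too little heat capacity to absorb a burst of kinetic energy.

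\begin{Lemma}\label{L3}
If $I\subset[0,\tau]$ has length $h\le1$, then $\varphi=\frac1h\int_I|\vu|^2\dt$ satisfies $\|\varphi\|_6\lesssim h^{-1/2}$.
\end{Lemma}

\begin{proof}
Let $\av{\cdot}$ be the mean over $I$, and let $\cW=\int_\Omega\varphi\av{|\nabla\vu|^2}$. By the Cauchy-Schwarz inequality,
\[
|\nabla\varphi|\le2\av{|\vu||\nabla\vu|}\le2\sqrt\varphi\,\av{|\nabla\vu|^2}^{1/2}, \qquad \|\av{|\vu||\nabla\vu|}\|_2\le\cW^{1/2}.
\]
Applying the first inequality in (\ref{f3}) to $|\vu|^2$ and averaging, we get $\|\varphi\|_1\lesssim1+\cW^{1/2}$. Hence $\|\varphi\|_6\lesssim1+\cW^{1/2}$. By (\ref{f2}), (\ref{f5}) and H\"older's inequality with exponents $3,6,2$,
\begin{equation}\label{f6}
\mathcal{J}:=\int_I\!\int_\Omega b\Big(|\vu|\av{|\vu||\nabla\vu|}+|d|\varphi\Big)\lesssim h^{1/2}(1+\cW^{1/2}).
\end{equation}

Next, $\partial_tb+\Div(b\vu)=(b-\vr b')d$, where $|b-\vr b'|\le b\le\vr$. For $t,t'\in I$, we test this equation between $t'$ and $t$ with the fixed function $|\vu(t',\cdot)|^2$, and then average over $t'$. This gives
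\[
\int_\Omega b(t)\varphi\le\Big\langle\int_\Omega\vr|\vu|^2\Big\rangle+2\mathcal{J}\lesssim1+\mathcal{J}.
\]
Finally we use Lemma \ref{L2}, and Lemma \ref{L1} with $g=2\av{|\nabla\vu|^2}^{1/2}$ and $\dot\varphi=\vu\cdot\nabla\varphi$. We obtain
\[
h\cW\lesssim1+\mathcal{J}\lesssim1+(h\cW)^{1/2}.
\]
Thus $\cW\lesssim h^{-1}$, which proves the claim.
\end{proof}

\section{Energy estimates, polynomial in the density}\label{e}

Let $R\ge2$ be an upper bound for $\vr$ in $[0,\tau]\times\Omega$. We write $X\preceq Y$ if $X\lesssim R^NY$. Put
\[
\nu=\tfrac43\mu+\eta, \qquad F=\nu d-p, \qquad \boldsymbol\omega=\operatorname{curl}\vu, \qquad K=\int_0^\vt\kappa(z)\,{\rm d}z.
\]
The momentum equation and elliptic theory give, for $1<q<\infty$,
\begin{equation}\label{e1}
\vr\dot\vu=\nabla F-\mu\operatorname{curl}\boldsymbol\omega, \qquad \|\nabla F\|_q+\|\nabla\boldsymbol\omega\|_q\lesssim\|\vr\dot\vu\|_q.
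\end{equation}

\begin{Proposition}\label{P2}
We have
\[
\sup_{[0,\tau]}\big(\|\nabla\vu\|_6+\|\nabla K\|_2\big)+\int_0^\tau\big(\|\nabla F\|_6^2+\|\nabla\boldsymbol\omega\|_6^2+\|\Delta K\|_2^2\big)\dt\preceq1.
\]
\end{Proposition}

Gronwall's lemma would produce exponentials of $R$, so we use algebraic inequalities only. With $\iint$ the integral over $(0,\tau)\times\Omega$, define
\[
A=1+\sup_t\|\nabla\vu\|_2^2+\iint\vr|\dot\vu|^2, \qquad B=1+\sup_t\|\sqrt\vr\,\dot\vu\|_2^2+\iint|\nabla\dot\vu|^2,
\]
\[
H=1+\sup_t\|\nabla K\|_2^2+\iint Q_\vt\dot\vt^2, \qquad Y=1+\iint|\nabla\vu|^4.
\]
By (\ref{m3}), we have $p+\vr|p_\vr|\preceq1$, $\iint\pi_\vt^2\dot\vt^2\preceq H$, and $\dot p=-\vr p_\vr d+\pi_\vt\dot\vt$. By (\ref{e1}), $\|\nabla\vu\|_6\preceq1+\|\sqrt\vr\,\dot\vu\|_2$. Since $\|\nabla\vu\|_4^4\le\|\nabla\vu\|_2\|\nabla\vu\|_6^3$, it follows that
\begin{equation}\label{e2}
Y\preceq A^{3/2}B^{1/2}.
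\end{equation}

\subsection{Energy bounds, velocity}

Let $\cW=\iint|\vu|^2|\nabla\vu|^2$. Lemmas \ref{L1} and \ref{L2} with $\varphi=|\vu|^2$, together with $b\le\vr$, give
\[
\cW\lesssim1+\iint\vr|\vu||\dot\vu|+\iint\vr|\vu|^2|d|\preceq A^{1/2}+\cW^{1/2}.
\]
Hence $\cW\preceq A^{1/2}$. Multiplying (\ref{i2}) by $\partial_t\vu$ we find
\[
\int_\Omega\vr|\dot\vu|^2+\frac{\rm d}{{\rm d}t}\int_\Omega\Big(\frac12\SSS:\nabla\vu-pd\Big)=\int_\Omega\vr\dot\vu\cdot(\vu\cdot\nabla\vu)-\int_\Omega\dot pd+\int_\Omega d\,\vu\cdot\nabla p.
\]
As $\nu d=F+p$, the last term satisfies
\[
\nu\int_\Omega d\,\vu\cdot\nabla p=-\int_\Omega\Big(p\,\vu\cdot\nabla F+pFd+\frac12p^2d\Big).
\]
Integrating in time and using (\ref{f5}) and (\ref{e1}), we obtain $A\preceq(A\cW)^{1/2}+H^{1/2}+A^{1/2}$. Therefore
\begin{equation}\label{e3}
A\preceq H^{1/2}.
\end{equation}

\subsection{Energy estimates for the material derivative}

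Let $\mathbb{T}=\SSS-p\,\mathbb{I}$. Applying the operator $f\mapsto\partial_tf+\Div(f\vu)$ to $\vr\dot u_i=\partial_j\mathbb{T}_{ij}$ we get
\[
\vr\ddot u_i=\partial_j\big(\dot{\mathbb{T}}_{ij}+d\,\mathbb{T}_{ij}-\partial_ku_j\,\mathbb{T}_{ik}\big).
\]
The material derivative of $\nabla\vu$ is $\nabla\dot\vu-\nabla\vu\nabla\vu$. So the bracket equals the viscous stress of the field $\dot\vu$, up to an error of size $|\nabla\vu|^2+p|\nabla\vu|+|\dot p|$. Testing with $\dot\vu$ yields
\begin{equation}\label{e4}
B\preceq Y+H.
\end{equation}

\subsection{Energy bounds, temperature}

Multiplying (\ref{f1}) by $\dot K=\kappa\dot\vt$ gives
\[
\int_\Omega\kappa Q_\vt\dot\vt^2+\frac12\frac{\rm d}{{\rm d}t}\|\nabla K\|_2^2\le\int_\Omega(\SSS:\nabla\vu)\dot K-\int_\Omega\kappa\vt\pi_\vt\dot\vt d+c\int_\Omega|\nabla\vu||\nabla K|^2.
\]
In the first term on the right we move the material derivative to $\SSS:\nabla\vu$. Since $K\lesssim1$, its time integral is
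\[
\lesssim A+\iint\big(|\nabla\vu||\nabla\dot\vu|+|\nabla\vu|^3\big)\lesssim A+B^{1/2}+Y^{1/2}.
\]
The time integral of the second term is $\preceq H^{1/2}$. For the third term we use $\|\nabla K\|_4^2\lesssim\|K\|_\infty\|\Delta K\|_2$ and the bound $\iint|\Delta K|^2\preceq H+Y$, which follows from (\ref{f1}). Altogether,
\begin{equation}\label{e5}
H\preceq A+B^{1/2}+Y^{1/2}.
\end{equation}

Now (\ref{e2}), (\ref{e4}) and (\ref{e5}) give $B\preceq A+A^{3/2}B^{1/2}$. Hence $B+Y\preceq A^3$ and $H\preceq A^{3/2}$. By (\ref{e3}), $A\preceq A^{3/4}$, so $A+B+H+Y\preceq1$. Proposition \ref{P2} follows from (\ref{e1}) and from (\ref{f3}) applied to $\dot\vu$.

\section{Upper bound on the density}\label{d}

We now prove (\ref{m7}). Let $R$ be the maximum of $\vr$ over $[0,\tau]\times\Omega$. We may assume that $R$ is \emph{large}, meaning that $R\ge Cc_M^N$ with $C,N$ as big as needed. Decreasing $\tau$, we may also assume that the maximum is attained at time $\tau$. Let $\vX$ be the trajectory through that point:
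\[
\vX'(t)=\vu(t,\vX(t)), \qquad \vr(\tau,\vX(\tau))=R.
\]
Fix $t_0>0$, depending only on the data and the constitutive laws, such that $\vr\le2\max\vr_0$ up to time $t_0$. Then $\tau>t_0$. Put
\begin{equation}\label{d1}
L=\log R, \qquad \delta=\frac1{10}\min\Big\{1,\frac{2\gamma}3-1\Big\}, \qquad\text{so that}\quad 1+\frac\gamma3\le\gamma-10\delta.
\end{equation}
By Proposition \ref{P2}, there is a dyadic number $s_0\le R^{-\gamma}$ with $\log(1/s_0)\lesssim L$ such that
\begin{equation}\label{d2}
s_0^{1/2}\sup_{[0,\tau]}\|\nabla\vu\|_6\le1, \qquad s_0^{1/2}\int_0^\tau\|\nabla F\|_6\dt\le\frac1R.
\end{equation}
All functions are regarded as periodic functions on $\mathbb{R}^3$, and $B_r$ is the ball of radius $r$ centred at $\vX(t)$.

\subsection{The velocity near the trajectory}

Define
\[
O_r(t)=\Big(\fint_{B_r}|\vu(t,y)-\vX'(t)|^2\,{\rm d}y\Big)^{1/2}.
\]

\begin{Lemma}\label{L4}
For every interval $I\subset[0,\tau]$ and every $0<r\le1$,
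\begin{equation}\label{d3}
\int_IO_r^2\dt\lesssim L^4(|I|+r^\lambda).
\end{equation}
\end{Lemma}

\begin{proof}
For dyadic $r\in[s_0,1]$ put
\[
U_r^2=\frac1r\int_{B_r}|\nabla\vu|^2, \qquad \Lambda=1+\max_r\frac{1}{|I|+r^\lambda}\int_IU_r^2\dt.
\]
By Morrey's inequality and (\ref{d2}), $O_r\lesssim1$ for $r\le s_0$. Comparing the means of $\vu$ on consecutive dyadic balls gives $O_r\lesssim1+\sum_{s_0\le r'\le r}U_{r'}$ for dyadic $r\ge s_0$. Hence
\begin{equation}\label{d4}
\int_IO_r^2\dt\lesssim L^2\Lambda(|I|+r^\lambda) \quad\text{for all } 0<r\le1.
\end{equation}
It remains to show that $\Lambda\lesssim L^2$.

Fix $\beta\in(1+\lambda,3)$ and a dyadic $s\in[s_0,1]$. We apply Lemma \ref{L1} to
\[
\varphi(t,y)=\Big(1+\frac{\operatorname{dist}(y,\vX(t))}{s}\Big)^{-\beta},
\]
where the distance is taken on the torus. Since $0<\beta<3$, this is a Muckenhoupt $A_2$ weight, uniformly in $s$ and $t$. The identity $\Delta\vu+\frac13\nabla d=2\Div\DD$ expresses $\nabla\vu$ through $\DD$ by Calder\'on-Zygmund operators. Such operators are bounded on $L^2$ with an $A_2$ weight \cite[Chapter V]{St}. Thus
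\[
sU_s^2\lesssim\int_\Omega\varphi|\nabla\vu|^2\lesssim\int_\Omega\varphi|\DD|^2.
\]
Direct integration, H\"older's inequality and (\ref{f2}) give
\[
\int_\Omega\frac{|\nabla\varphi|^2}{\varphi}\lesssim s, \qquad \int_\Omega b\varphi\lesssim s^{1+\lambda}, \qquad \int_\Omega b^2\varphi\lesssim s^{2\lambda-1}\le s.
\]
The last bound allows us to absorb the term $b\varphi|d|$ in (\ref{f4}) by Young's inequality.

Finally, $\dot\varphi=(\vu-\vX')\cdot\nabla\varphi$ and $\int_{B_r}b|\vu-\vX'|\lesssim r^{1+\lambda}O_r$. Summing over dyadic $r\in[s,1]$ and using (\ref{d4}), we get
\[
\int_I\!\int_\Omega b|\dot\varphi|\lesssim\sum_r\Big(\frac sr\Big)^\beta r^\lambda\int_IO_r\dt\lesssim s^\lambda L\Lambda^{1/2}(|I|+s^\lambda)\sum_r\Big(\frac sr\Big)^{\beta-3\lambda/2}.
\]
The series is bounded because $\beta>1+\lambda>3\lambda/2$. Dividing (\ref{f4}) by $s(|I|+s^\lambda)$ and maximizing over $s$, we conclude that $\Lambda\lesssim L\Lambda^{1/2}$.
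\end{proof}

\begin{Lemma}\label{L5}
If $I\subset[0,\tau]$ has length $h\le R^{-\delta}$ and $r\le h^{1/3}$, then
\[
\int_I\fint_{B_r}|\vu|^2\dt\lesssim L^4h^{1/3}.
\]
\end{Lemma}

\begin{proof}
Let $\ell=h^{1/3}$, and let $x_0$ be the position of $\vX$ at the left endpoint of $I$. Let $I'$ be the largest initial part of $I$ on which $|\vX-x_0|\le\ell$. On $I'$,
\[
|\vX'|^2\lesssim O_\ell^2+\fint_{\{|y-x_0|<2\ell\}}|\vu|^2.
\]
Lemmas \ref{L4} and \ref{L3} therefore give
\[
\int_{I'}|\vX'|^2\dt\lesssim L^4(h+\ell^\lambda)+h\,\ell^{-1/2}h^{-1/2}\lesssim L^4h^{1/3}.
\]
The displacement on $I'$ is thus $\lesssim L^2h^{1/3}\ell$, which is less than $\ell/2$ for large $R$. Hence $I'=I$. Another application of (\ref{d3}) completes the proof.
\end{proof}

\subsection{The effective viscous flux at a single scale}

Let $\psi\in C_c^\infty(\{|y|<1\})$ be radial and nonnegative, with integral one. Put
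\[
\psi_s(y)=s^{-3}\psi(y/s), \qquad [f]_s(t)=\int_{\mathbb{R}^3}\psi_s(y-\vX(t))f(t,y)\,{\rm d}y.
\]
Integration by parts, the equation of continuity and (\ref{d3}) give
\begin{equation}\label{d5}
|[d]_s|\lesssim\frac{O_s}{s}, \qquad \Big|\frac{\rm d}{{\rm d}t}[\vr]_s\Big|\lesssim R\frac{O_s}{s}, \qquad \int_IO_s\dt\lesssim L^2(|I|s)^{1/2} \ \text{ if } |I|\lesssim s.
\end{equation}
For an interval $J=[t_1,t_2]$ and $h>0$, we use the cut-off function
\[
\chi_{J,h}(t)=\frac1h\big|J\cap[t,t+h]\big|.
\]
It is supported in $[t_1-h,t_2]$, takes values in $[0,1]$ and has integral $|J|$. Both $\chi'_{J,h}$ and $1_J-\chi_{J,h}$ vanish outside $[t_1-h,t_1]\cup[t_2-h,t_2]$, and $|\chi'_{J,h}|\le1/h$.

\begin{Lemma}\label{L6}
Let $J\subset[t_0/2,\tau]$ and $8s^3\le h\le s\le k\le R^{-\delta}$. Then
\[
\Big|\int\chi_{J,h}\big([F]_s-[F]_{2s}\big)\dt\Big|\lesssim L^4R\Big(sh^{-1/3}+(|J|+k)k^{-1/3}\Big).
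\]
\end{Lemma}

\begin{proof}
The function $\psi_s-\psi_{2s}$ is radial and has integral zero. So it equals $\Div\mathbf{Z}$, where $\mathbf{Z}$ is a smooth radial gradient field supported in $\{|y|\le2s\}$, with $|\mathbf{Z}|\lesssim s^{-2}$ and $|\nabla\mathbf{Z}|\lesssim s^{-3}$. Evaluate $\mathbf{Z}$ at $y-\vX(t)$. By (\ref{e1}) and (\ref{i1}),
\[
[F]_s-[F]_{2s}=-\int\vr\dot\vu\cdot\mathbf{Z}=-\frac{\rm d}{{\rm d}t}\int\vr\vu\cdot\mathbf{Z}+\int\vr\vu\cdot\big((\vu-\vX')\cdot\nabla\big)\mathbf{Z}.
\]
We have $|\int\vr\vu\cdot\mathbf{Z}|\lesssim Rs\fint_{B_{2s}}|\vu|$. After integration by parts in time, Lemma \ref{L5} on the two intervals carrying $\chi'_{J,h}$ bounds the contribution of the first term by $L^2Rsh^{-1/3}$.

The second term is $\lesssim R\,(\fint_{B_{2s}}|\vu|^2)^{1/2}O_{2s}$. By Lemmas \ref{L4} and \ref{L5}, its integral over an interval of length $k$ is $\lesssim L^4Rk^{1/6}k^{1/2}$. At most $2+|J|/k$ such intervals cover the support of $\chi_{J,h}$.
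\end{proof}

\subsection{The mean density near the trajectory}

Let $s_1$ be the dyadic number with $R^{-\gamma+\delta}\le s_1<2R^{-\gamma+\delta}$.

\begin{Lemma}\label{L7}
There is $\alpha>0$, depending only on $\gamma$, such that $[\vr]_{s_1}\lesssim R^{1-\alpha}$ on $[t_0,\tau]$.
\end{Lemma}

\begin{proof}
Choose dyadic numbers $r_1>r_2>\dots>r_n=s_1$ such that
\[
\tfrac12R^{-2\delta}<r_1\le R^{-2\delta}, \qquad r_j/r_{j+1}\le R^\delta, \qquad n\le2\gamma/\delta.
\]
By conservation of mass, $[\vr]_{r_1}\lesssim R^{6\delta}\le R^{1-\delta/4}$ at all times.

We argue by induction. Let $r=r_j$ and $s=r_{j+1}$. Suppose that $[\vr]_r\lesssim R^{1-\alpha}$ on $[t',\tau]$, where $\alpha\le\delta/4$ and $t'\ge t_0/2$. Put $h=sR^{-\delta}$, so that
\[
h\ge R^{-\gamma}, \qquad r/h\le R^{2\delta}, \qquad r^3\le h.
\]
For $t\in[t'+2h,\tau]$, let $J=[t-h,t]$. We average the identity
\[
[p]_s=[p]_r+\nu\big([d]_s-[d]_r\big)-\big([F]_s-[F]_r\big)
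\]
against the probability density $h^{-1}\chi_{J,h}$ and estimate the three terms on the right.
\begin{itemize}
\item Since $p\lesssim R^{\gamma-1}\vr$, the first term is $\lesssim R^{\gamma-\alpha}$.
\item By (\ref{d5}), the mean of the second is $\lesssim L^2(hs)^{-1/2}\le L^2R^{\gamma-\delta/2}$.
\item To the third we apply Lemma \ref{L6} with $k=r$ at each dyadic scale in $[s,r/2]$. By (\ref{d1}), its mean is $\lesssim L^5R\,(r/h)h^{-1/3}\le L^5R^{\gamma-8\delta}$.
\end{itemize}
Jensen's inequality gives $[p]_s\ge p_\infty[\vr]_s^\gamma$. Hence $[\vr]_s\lesssim R^{1-\alpha/\gamma}$ at some time in $[t-2h,t]$. By (\ref{d5}), the oscillation of $[\vr]_s$ on this interval is $\lesssim L^2R(h/s)^{1/2}=L^2R^{1-\delta/2}$. Therefore
\[
[\vr]_s\lesssim R^{1-\alpha/\gamma} \quad\text{on } [t'+2h,\tau].
\]
We start from $t'=t_0/2$. The $n-1$ steps use up a time less than $2nR^{-2\delta}$, which is below $t_0/2$ for large $R$.
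\end{proof}

\subsection{The last doubling of the density}

Let $t_1$ be the last time at which $\vr(t,\vX(t))=R/2$, and let $J=[t_1,\tau]$. Then $t_1>t_0$. Along the trajectory,
\[
\nu\frac{\rm d}{{\rm d}t}\log\vr+p=-F.
\]
Integrating over $J$ we obtain
\begin{equation}\label{d6}
\nu\log2+p_\infty2^{-\gamma}R^\gamma|J|\le-\int_JF(t,\vX(t))\dt.
\end{equation}
We decompose, with the sum over dyadic $s$,
\[
F(t,\vX)=\big(F(t,\vX)-[F]_{s_0}\big)+\sum_{s_0\le s\le s_1/2}\big([F]_s-[F]_{2s}\big)+[F]_{s_1}.
\]

\emph{Scales below $s_0$.} By Morrey's inequality and (\ref{d2}), the integral of the first term is $\lesssim1/R$.

\emph{Intermediate scales.} For $s_0\le s\le s_1/2$, take $h=R^{-\delta}\min\{s,R^{-\gamma}\}$ and $k=s_1$. Then $s/h\le R^{2\delta}$, and the hypotheses of Lemma \ref{L6} hold. By (\ref{d1}),
\[
Rsh^{-1/3}=R\,(s/h)h^{2/3}\le R^{-8\delta}, \qquad Rk^{-1/3}\le R^{\gamma-10\delta}.
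\]
Consequently
\[
\Big|\int\chi_{J,h}\big([F]_s-[F]_{2s}\big)\dt\Big|\lesssim L^4R^{-8\delta}(1+R^\gamma|J|).
\]
On the two intervals of length $h$ where $\chi_{J,h}\ne1_J$, we use $|[F]_s|+|[F]_{2s}|\lesssim R^\gamma+O_{2s}/s$. By (\ref{d5}), replacing $\chi_{J,h}$ by $1_J$ produces an error
\[
\lesssim hR^\gamma+L^2(h/s)^{1/2}\lesssim L^2R^{-\delta/2}.
\]
The number of intermediate scales is $\lesssim L$.

\emph{The scale $s_1$.} We have $-[F]_{s_1}\le[p]_{s_1}+\nu|[d]_{s_1}|$. Lemma \ref{L7}, (\ref{d5}) and (\ref{d3}) give
\[
-\int_J[F]_{s_1}\dt\lesssim R^{\gamma-\alpha}|J|+L^2\,\frac{|J|+s_1^\lambda}{s_1}\lesssim\big(R^{-\alpha}+L^2R^{-\delta}+L^2s_1^{\lambda-1}\big)(1+R^\gamma|J|).
\]

Since $\lambda>1$, inserting these bounds in (\ref{d6}) yields
\[
1+R^\gamma|J|\lesssim R^{-\alpha'}(1+R^\gamma|J|)
\]
for some $\alpha'=\alpha'(\gamma,\sigma)>0$. Hence $R\lesssim1$, uniformly in $\tau<T$. This is (\ref{m7}) on $[0,T)$.

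\section{Conditional regularity}\label{cr}

We complete the proof of Theorem \ref{T1}. The constants may now depend on $M$ in any way. By (\ref{m7}), the bounds of Proposition \ref{P2} hold on the whole interval $(0,T)$. In particular, $\vu$ is bounded and $d,\boldsymbol\omega\in L^2(0,T;L^\infty)$.

\subsection{Lower bounds and the density gradient}

The equation of continuity now bounds $\vr$ from below. By (\ref{f1}) and (\ref{m3}),
\[
Q_\vt\dot\vt-\Div(\kappa\nabla\vt)\ge-c\|d\|_\infty Q_\vt\,\vt,
\]
so the comparison principle bounds $\vt$ from below. Thus $(\vr,\vt)$ stays in a compact subset of $(0,\infty)^2$.

Put
\[
y=2+\|\nabla\vr\|_6, \qquad g=2+\|\nabla F\|_6+\|\nabla\boldsymbol\omega\|_6+\|\nabla\vt\|_6.
\]
Then $g\in L^2(0,T)$, and $\|\nabla^2\vu\|_6\lesssim g+y$ because $\nu d=F+p$. We use the logarithmic inequality of Beale, Kato and Majda \cite{BKM} in the form
\[
\|\nabla\vu\|_\infty\lesssim1+\|\nabla\vu\|_2+(\|d\|_\infty+\|\boldsymbol\omega\|_\infty)\log(2+\|\nabla^2\vu\|_6).
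\]
Differentiating (\ref{i1}) in space, we get
\[
y'\lesssim\|\nabla\vu\|_\infty y+\|\nabla^2\vu\|_6\lesssim g\,y\,(\log y+\log g).
\]
Gronwall's lemma for $\log y$ gives
\begin{equation}\label{c1}
\nabla\vr,\ \partial_t\vr\in L^\infty(0,T;L^6), \qquad \vu\in L^2(0,T;W^{2,6}).
\end{equation}
In particular, $\vr$ is H\"older continuous. Interpolation between $L^\infty(0,T;L^6)$ and $L^2(0,T;L^\infty)$ shows that $\nabla\vu\in L^8((0,T)\times\Omega)$.

\subsection{Parabolic estimates for the temperature}

With $\mathsf{a}=\kappa/Q_\vt$, equation (\ref{f1}) reads
\begin{equation}\label{c2}
\partial_tK+\vu\cdot\nabla K-\mathsf{a}\Delta K=f:=\mathsf{a}(\SSS:\nabla\vu-\vt\pi_\vt d)\in L^4((0,T)\times\Omega).
\end{equation}
By the Krylov-Safonov theorem \cite{KS,Kr}, bounded strong solutions of uniformly parabolic equations in three space dimensions, with bounded coefficients and right-hand side in $L^4$, satisfy interior H\"older estimates. So $K$, and hence $\mathsf{a}$, is H\"older continuous up to time $T$. The $L^4$ theory for equations with continuous leading coefficients \cite[Chapter IV]{LSU} gives $\partial_tK,\nabla^2K\in L^4((0,T)\times\Omega)$. By embedding, $\nabla K\in L^\infty(0,T;L^6)$.

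Now $\nabla\mathsf{a}\in L^\infty(0,T;L^6)$, and $\nabla(f-\vu\cdot\nabla K)\in L^2((0,T)\times\Omega)$ by (\ref{c1}). Testing (\ref{c2}) with $\Delta^2K$, and using
\[
\|\nabla\mathsf{a}\,\Delta K\|_2^2\lesssim\|\Delta K\|_2\|\nabla\Delta K\|_2,
\]
we obtain $K\in L^2(0,T;W^{3,2})\subset L^2(0,T;W^{2,6})$.

\subsection{Full regularity}

Let
\[
z=1+\|(\vr,\vu,K)\|_{W^{3,2}}^2, \qquad \Gamma=1+\|(\vu,K)\|_{W^{2,6}}\in L^2(0,T).
\]
Both $v=\vu$ and $v=K$ solve an equation $\partial_tv-\mathsf{a}_v\mathcal{L}v=f_v$. Here $\mathcal{L}$ is the Lam\'e operator or the Laplacian, and $\mathsf{a}_v$ is a smooth positive function of $(\vr,K)$. Since $\vr,\vu,K$ are bounded in $W^{1,6}$, the standard product and composition estimates give
\[
\|\nabla^2\mathsf{a}_v\|_6\lesssim z^{1/2}, \qquad \|\nabla^2f_v\|_2\lesssim\Gamma z^{1/2},
\]
\[
\|[\nabla^2,\mathsf{a}_v]\mathcal{L}v\|_2\lesssim\Gamma z^{1/2}+z^{1/4}\|\nabla^4v\|_2^{1/2}.
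\]
We apply $\nabla^2$ to the equation for $v$ and test with $-\mathcal{L}\nabla^2v$. To the result we add the estimate
\[
\frac{\rm d}{{\rm d}t}\|\nabla^3\vr\|_2^2\lesssim\Gamma z+z^{1/2}\|\nabla^4\vu\|_2,
\]
which follows from (\ref{i1}) and (\ref{c1}). After absorbing the fourth derivatives, we find that a quantity equivalent to $z$ has derivative $\lesssim\Gamma^2z$. Hence $z$ is bounded on $[0,T)$, and Proposition \ref{P1} continues the solution beyond $T$. Theorem \ref{T1} is proved.

\section{A singularity at bounded temperature}\label{ex}

We prove Theorem \ref{T2}. The notation of this section is independent of the previous ones. The idea is to prescribe a profile with strictly decreasing temperature and to read the transport coefficients off the equations. The core is compressed, while a slow expansion outside it cools the gas enough to dispose of the heat produced.

\subsection{The profile equations}

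We look for a solution in the form
\[
\vr=\frac{\cR(\xi)}{T-t}, \qquad \vu=U(\xi)\frac{x}{|x|}, \qquad \vt=\Theta(\xi), \qquad \xi=\frac{|x|}{T-t}.
\]
Put $V=\xi+U$, $\cD=U'+2U/\xi$ and $\nu=\frac43\mu+\eta(\Theta)$. Since $\vu$ is a gradient and $\mu$ is constant, $\Div\SSS=\nabla(\nu\Div\vu)$. System (\ref{i1}--\ref{i4}) becomes
\begin{equation}\label{x1}
V\cR'+(1+\cD)\cR=0, \qquad\text{equivalently}\qquad (\cR V)'=-2\cR U/\xi,
\end{equation}
\[
\cR VU'+(\cR\Theta)'=(\nu\cD)',
\]
\[
c_v\cR V\Theta'+\cR\Theta\cD=\xi^{-2}(\kappa\xi^2\Theta')'+\nu\cD^2-4\mu\xi^{-2}(\xi U^2)'.
\]
Define
\[
\Pi(\xi)=\int_\xi^\infty\cR VU'\,{\rm d}z, \qquad H=\frac{\Pi}{\cR}, \qquad \Psi(\xi)=\int_0^\xi z^2\Pi\cD\,{\rm d}z+4\mu\xi U^2.
\]
The last two equations are satisfied provided that, for some function $G$,
\begin{equation}\label{x2}
\nu\cD=\cR(\Theta-H), \qquad -c_v\cR V\xi^2\Theta'=G', \qquad -\kappa\xi^2\Theta'=G-\Psi.
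\end{equation}
We say that a function is \emph{regular at infinity} if, for large $\xi$, it is a smooth function of $1/\xi$ up to $1/\xi=0$. It is \emph{positive at infinity} if, in addition, its limit is positive.

\subsection{Velocity and density}

Choose a smooth function $\cD_0$ such that $\cD_0=-1$ near $0$, $-1\le\cD_0<0$ on $[0,1)$, and $\cD_0=0$ on $[1,\infty)$. The corresponding velocity $U_0=\xi^{-2}\int_0^\xi z^2\cD_0\,{\rm d}z$ satisfies
\[
-\xi/3\le U_0<0 \ \text{ for } \xi>0, \qquad U_0=-c_0/\xi^2 \ \text{ for } \xi\ge1.
\]
Let $\cR_0$ solve (\ref{x1}) with $\cR_0=1$ near $0$, and define $V_0$, $\Pi_0$, $H_0$ accordingly. By the second form of (\ref{x1}), $\cR_0V_0$ is positive at infinity. Hence so are $\xi\cR_0$, $\xi^2\Pi_0$ and $\xi H_0$. Integration by parts gives
\[
\Pi_0=-\cR_0V_0U_0+\int_\xi^\infty\frac{2\cR_0U_0^2}{z}\,{\rm d}z>0 \quad\text{on } [0,\infty).
\]
We can therefore fix $\xi_1>2$ so large that
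\begin{equation}\label{x3}
H_0>H_0(\xi_1) \ \text{ on } [0,\xi_1), \qquad H_0'<0 \ \text{ on } [\xi_1-1,\infty).
\end{equation}

Let $\xi_2=\xi_1+1$. Choose a smooth function $\cD_1$ with the following properties:
\begin{itemize}
\item $\cD_1=0$ near $0$, $\cD_1\le0$ on $[0,1]$, and $\cD_1<0$ on $[1,\xi_1)$;
\item $\cD_1$ has a simple zero at $\xi_1$ and is positive beyond it;
\item $\cD_1=2/\xi$ for $\xi\ge\xi_2$.
\end{itemize}
For small $\ep>0$, we set
\[
\cD=\cD_0+\ep\cD_1, \qquad U=\xi^{-2}\int_0^\xi z^2\cD\,{\rm d}z, \qquad \mu=\ep^2,
\]
and solve (\ref{x1}) with $\cR=1$ near $0$. Then $V\ge\xi/2$, and
\[
U=\ep-c_\ep/\xi^2 \ \text{ for } \xi\ge\xi_2, \qquad c_\ep=c_0+O(\ep).
\]
As before, $\cR V$, $\xi\cR$, $\xi^2\Pi$ and $\xi H$ are positive at infinity. They depend smoothly on $\ep$, both on compact intervals and as functions of $1/\xi$ near infinity. In particular, $H=H_0+O(\ep)$ uniformly on $[0,\infty)$, and in $C^1$ on compact intervals. Below, $c$ and $C$ are positive constants independent of $\ep$.

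\subsection{Temperature and heat conductivity}

As $\ep\to0$, the function $\Psi/\xi^3$ converges uniformly on $(0,\xi_2+1]$ to $\xi^{-3}\int_0^\xi z^2\Pi_0\cD_0\,{\rm d}z\le-c$. Thus $\Psi\le-c\xi^3$ on that interval for small $\ep$. For $\xi\ge\xi_2$,
\[
\Psi'=2\ep\xi\Pi+4\ep^2\Big(\ep-\frac{c_\ep}{\xi^2}\Big)\Big(\ep+\frac{3c_\ep}{\xi^2}\Big)\ge\frac{c\ep}{\xi}-\frac{C\ep^2}{\xi^4}+4\ep^4.
\]
Hence $0<\Psi'\le C\ep$ on $[\xi_2,\infty)$, and $\Psi'$ is positive at infinity.

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,\xi_2]$ and $\chi=1$ on $[\xi_2+1,\infty)$. Define
\[
G'=(1-\chi)\ep\xi^4+\chi\Psi', \qquad G(0)=0.
\]
Then $G'>0$ for $\xi>0$. Moreover $G-\Psi\ge c\xi^3$ on $(0,\xi_2+1]$, and $G-\Psi$ is constant afterwards.

We define $\Theta$ by the second relation in (\ref{x2}) and the condition $\Theta(\xi_1)=H(\xi_1)$. Then
\begin{equation}\label{x4}
-\frac{C\ep}{(1+\xi)^2}\le\Theta'<0 \ \text{ for } \xi>0, \qquad \Theta=H_0(\xi_1)+O(\ep)>0.
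\end{equation}
Near $0$ we have $\Theta'=-3\ep\xi/(2c_v)$, while $-\xi^2\Theta'$ is positive at infinity. The third relation in (\ref{x2}) now defines a smooth positive function $\kappa$ of $\xi$. It is a smooth function of $\xi^2$ near $0$, where $U=-\xi/3$ and $\Pi=\Pi(0)+\xi^2/9$. It is also positive at infinity.

\subsection{Bulk viscosity}

By (\ref{x3}) and (\ref{x4}), for small $\ep$,
\[
\Theta-H\le-c \ \text{ on } [0,\xi_1-\tfrac12], \qquad (\Theta-H)'\ge c \ \text{ on } [\xi_1-\tfrac12,\xi_2],
\]
and $\Theta-H\ge c$ on $[\xi_2,\infty)$. So $\Theta-H$ and $\cD$ have the same sign everywhere, and both have a single, simple zero at $\xi_1$. Therefore
\[
\nu=\cR(\Theta-H)/\cD
\]
is smooth, and the same bounds give $\nu\ge c$. It is a smooth function of $\xi^2$ near $0$, and it is positive at infinity. For small $\ep$, the function $\eta=\nu-\frac43\ep^2$ has the same properties.

The map $\Theta:[0,\infty]\to[\Theta(\infty),\Theta(0)]$ is a decreasing bijection. It is a smooth change of the variable $\xi$ in the interior, of $\xi^2$ near $0$, and of $1/\xi$ near infinity. Consequently $\eta$ and $\kappa$ are smooth positive functions of $\Theta$ on the \emph{closed} interval $[\Theta(\infty),\Theta(0)]$. We extend them to smooth positive functions on $[0,\infty)$ that are constant for large $\vt$.

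Relations (\ref{x1}), (\ref{x2}) hold, so we have a solution, and it is smooth at $x=0$ for $t<T$. The functions $U$, $\Theta$ and $\xi\cR$ are regular at infinity, and $1/\xi=(T-t)/|x|$. This gives the bounds in (i), as well as smoothness up to $t=T$ for $x\ne0$.

\subsection{Localization}

Take $T$ with $T\sup|U|<1/16$. Let $\phi$ be a smooth function with values in $[0,1]$, equal to one for $|x|\le1/4$ and to zero for $|x|\ge1/3$. On $\Omega$, set
\[
\tilde\vu=\phi\vu, \qquad \tilde\vt=\phi\vt+1-\phi.
\]
Let $\tilde\vr$ solve (\ref{i1}) with velocity $\tilde\vu$ and initial value $\phi\vr(0,\cdot)+1-\phi$. Particles move by less than $1/16$. Hence $\tilde\vr=\vr$ for $|x|\le3/16$, while $\tilde\vr$ is smooth and positive up to $t=T$ for $|x|\ge1/8$. The errors in (\ref{i2}) and (\ref{i3}) therefore belong to $C^\infty([0,T]\times\Omega)$, and we take them as the force and the heat source. This proves (ii), and with it Theorem \ref{T2}.

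\section{Conclusion}

For degenerate gases with constant viscosities, the density can be deleted from Nash's criterion. For the ideal gas with general smooth transport coefficients it cannot, and a bound on the velocity does not replace it. We end with comments on the hypotheses.

The restriction $\gamma>3/2$ enters through (\ref{d1}). On the time scale $R^{-\gamma}$ of the pressure, Lemma \ref{L5} bounds the inertial stress essentially by $R^{1+\gamma/3}$, which must be smaller than $R^\gamma$. The restriction $\sigma<\gamma/3$ makes the heat capacity of a ball of radius $s$ small compared with $s^2$. The exponents $3/2$ and $\gamma/3$ also appear in the existence theory of \cite{Fe}.

Theorem \ref{T1} does not contain the result of \cite{FNS}. The bound $Q\lesssim\vr$, used in Lemma \ref{L3} and Section \ref{e}, excludes radiation. Identity (\ref{e1}) and the estimates of Section \ref{d} rely on constant viscosities and on the absence of a boundary.

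In Theorem \ref{T2}, the functions $\eta$ and $\kappa$ are adapted to the profile and vary rapidly. The unforced solution has infinite mass, and the periodic one requires smooth sources. The two theorems leave open whether a bounded temperature prevents blow-up for the ideal gas with constant transport coefficients.

\end{document}
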